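\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=3.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{comm}[thm]{Comment}
\newtheorem{exm}[thm]{Example}
\setlist{itemsep=0pt,topsep=1ex}

\newcommand\F{\mathbb{F}_2}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\gate[1]{\mathsf{#1}}
\newcommand\gs{\mathcal{G}}
\newcommand\Alt{\mathrm{Alt}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\U{\mathrm{U}}
\newcommand\SU{\mathrm{SU}}
\newcommand\SO{\mathrm{SO}}
\newcommand\Spin{\mathrm{Spin}}
\newcommand\GL{\mathrm{GL}}
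\newcommand\hG{\widehat{G}}
\newcommand\pair[2]{\langle #1,#2\rangle}

\title{Finite presentations of circuit theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of reversible or quantum gates generates a prop, and a complete equational theory for its circuits is a presentation of this prop. We show that the theory of Toffoli circuits, whose presentation was left open by Lafont, has no finite presentation, and neither has any theory of real quantum circuits that contains it. By contrast, the universal Clifford+CS theory is finitely presented, with no ancillas and no infinite families of equations, and the Clifford+T theory is finitely presented up to a bounded number of idle wires. The method has a parallel in Hadzihasanovic's description of the tensor product of props as a smash product. Identities of bounded width determine a circuit theory up to a central extension, and the difference between the first two cases comes down to the value of one product cell in this extension.
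\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Reversible and quantum circuits are built by composing a few gates in sequence and in parallel. The operators that they compute form a prop. A \emph{complete equational theory} is a set of rules by which any two circuits with the same operator can be rewritten into each other; in other words, it is a presentation of this prop.

Yves Lafont began a systematic study of these presentations \cite{Laf}. He described the linear and the affine reversible circuits by finitely many equations, and left open the non-linear case, that of the Toffoli gate.

The quantum version of the problem has stopped at the same point. Clifford circuits are finitely presented \cite{Sel}, but they are not universal. For the universal gate sets Clifford+T and Clifford+CS, complete equations have been found on two and on three qubits, respectively \cite{BS2,BS3}. The complete theories known to us that are universal and cover any number of wires either contain equations of unbounded width, or enlarge the language, for example with ancillas. This leaves a basic question: \emph{can a universal theory of circuits be finitely presented?}

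Our starting point is that matrices carry two monoidal structures. Under direct sum, they form a prop whose presentations tend to be simple, since each generator moves only one or two basis vectors. Circuits, on the other hand, are composed by the Kronecker product. The two are linked by the tensor product of props of Philip Hackney and Marcy Robertson \cite{HR}: the fact that gates $\varphi$ and $\psi$ on disjoint wires commute,
\begin{equation}\label{eq:interchange}
	(\varphi\otimes 1)(1\otimes\psi) = (1\otimes\psi)(\varphi\otimes 1),
\end{equation}
is exactly the equation that this tensor product attaches to the pair $\varphi,\psi$.

Amar Hadzihasanovic showed that the tensor product of props is a shadow of a \emph{smash product} of directed spaces \cite{Had}. An equation such as (\ref{eq:interchange}) is the product of a cell $\varphi$ and a cell $\psi$, and the low-dimensional cells of an iterated product involve only a few of its factors. Both halves of this idea have analogues here. Identities on few wires control circuits on many wires, up to a central extension. We can compute in that extension, because the value of a product cell is bilinear in its factors.

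The outcome is Theorem \ref{thm:main}, which has three parts.
\begin{enumerate}
	\item Toffoli circuits are \emph{not} finitely presented. Beyond width 12, exactly one new equation is needed in each width. No theory of real circuits that contains them, such as Toffoli+Hadamard, is finitely presented either.
	\item Clifford+CS circuits \emph{are} finitely presented, by equations on at most 15 qubits.
	\item There is a finite set of equations from which every identity of Clifford+T circuits can be derived after adding a bounded number of idle qubits.
\end{enumerate}
The first part settles the problem left open by Lafont, and the second answers the question above. We do not know whether the idle qubits can be removed from the third part; we reduce this to the parity of the order of one finite abelian group.

\subsection*{Related work}

The analogy with \cite{Had} is the one just described. We do not need the theory of diagrammatic sets, since all our theories are groupoids and ordinary classifying spaces suffice.

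Complete theories with equations of unbounded width are known for reversible circuits \cite{FL}, for quantum circuits with continuous gates \cite{CHMPV}, and for real Clifford circuits with the controlled Hadamard gate \cite{Cle}. Equations of bounded width are known to suffice for Toffoli circuits with ancillas \cite{CC}, for continuous gates with ancillas \cite{CDPV}, and for the Clifford+T fragment of the ZX-calculus, which includes non-unitary maps \cite{JPV}.

The closest precedent of our negative result is due to Alexandre Cl\'ement, No\'e Delorme, and Simon Perdrix \cite{CDP}, who proved that unbounded width is unavoidable for continuous gates without ancillas. They follow the argument of a determinant along a circuit, so in effect they use the fundamental group of the unitary group. Theorem \ref{thm:real} is an analogue for the orthogonal group, which also applies to finite gate sets.

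Our positive results rest on the exact synthesis theorems of \cite{GS,AGR}, and on the presentation of unitary groups over $\Z[i,\frac12]$ by Xiaoning Bian and Peter Selinger \cite{BS1}. That presentation concerns the direct sum, so its relations have unbounded width when they are read as circuits. Building multiply controlled gates as commutators is an old device \cite{Bar,BBC}, and Martin Bridson used the same phenomenon to find short presentations of direct powers \cite{Bri}. The use of strong approximation to study complexes of orthonormal frames in Section \ref{sec:locality} follows Ga\"el Collinet \cite{Col}.

\subsection*{Structure of the article}

Section \ref{sec:circuits} restates finite presentability in terms of groups. Section \ref{sec:interchange} introduces the pairing given by product cells and proves the negative result; it can be read on its own. Section \ref{sec:width} contains the main argument, which shows that identities of bounded width present a central extension of the group of operators. Section \ref{sec:unitary} checks its hypotheses for unitary groups and computes one Schur multiplier. Section \ref{sec:main} assembles the main theorem.

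We write $[n]$ for $\{1,\ldots,n\}$, $[g,h]$ for $ghg^{-1}h^{-1}$, and $H_2(G)$ for the second integral homology of a group $G$. We use freely that a central extension of a perfect group $G$ by $A$ is classified by a homomorphism $H_2(G)\to A$, and that it has at most one splitting \cite{Bro}.

\subsection*{Outlook and open problems}

The first problem that remains is to compute $H_2(\SU_N(\Z[e^{i\pi/4},\frac12]))$ for large $N$. Clifford+T circuits are finitely presented without idle qubits if and only if this group has odd order.

The second is to find short equations. We have made no attempt to optimise the widths 12 and 15, and the presentations that come out of our proof are very large.

\section{Circuit theories}\label{sec:circuits}

\subsection{Gates and identities}

\begin{dfn}[Gate set]
A \emph{gate of width $a$} is a unitary matrix with rows and columns indexed by $\F^a$. A \emph{gate set} $\gs$ is a finite set of gates that is closed under inverses and contains the swap of two wires. When we list gates, we leave the inverses and the swap implicit. We write $w\geq 2$ for the greatest width of a gate in $\gs$.
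\end{dfn}

\begin{dfn}[Circuit]
Let $I$ be a finite set of \emph{wires}. A \emph{placed gate} is a gate of some width $a$ together with an injection $[a]\to I$. It \emph{touches} the wires in the image, and it determines a matrix indexed by $\F^I$, by acting as the identity on the other wires.

A \emph{circuit} on $I$ is a word in placed gates, and its \emph{operator} is the product of their matrices. These operators form a group $G_I$, written $G_n$ when $I=[n]$. With the Kronecker product, the groups $G_n$ form a one-sorted prop, the \emph{circuit theory} of $\gs$.
\end{dfn}

\begin{dfn}[Identities of bounded width]
An \emph{identity} is a pair of circuits with the same operator. Its \emph{width} is the number of wires touched by some gate on either side.

For $k\geq w$, let $\hG^k_n$ be the monoid of circuits on $[n]$, modulo the congruence generated by the identities of width at most $k$. It is a group, and there is an exact sequence
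\[
	1\to D^k_n\to\hG^k_n\to G_n\to 1.
\]
The kernel $D^k_n$ is trivial for $n\leq k$. For each $J\subseteq[n]$ with $|J|\leq k$, the inclusion $G_J\to G_n$ has a canonical lift
\[
	\lambda_J\colon G_J\to\hG^k_n,
\]
and these lifts are compatible with inclusions $J\subseteq J'$.
\end{dfn}

\begin{lem}\label{lem:presentation}
Let $k\geq 2w$.
\begin{enumerate}
	\item If the circuit theory is presented by equations on at most $k$ wires, then $D^k_n$ is trivial for all $n$.
	\item If $G_0,\ldots,G_k$ are finitely presented groups, there is a finite set of equations on at most $k$ wires from which an identity on $[n]$ is derivable if and only if it holds in $\hG^k_n$.
\end{enumerate}
\end{lem}
\begin{proof}
In the free prop on $\gs$, with the swap identified with the symmetry, the morphisms on $n$ wires are the circuits modulo three kinds of identity. These are the relations of the symmetric group, the relabelling of a placed gate on conjugation by a swap, and the commutation of gates on disjoint wires. All have width at most $2w$. Imposing an equation amounts to imposing all its placements. This proves the first claim.

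For the second, take a finite monoid presentation of each of $G_0,\ldots,G_k$, with the placed gates as generators. Every identity of width at most $k$ is a placement of an identity in one of these groups.
\end{proof}

\begin{rmk}
By Tietze transformations, finite presentability of a prop does not depend on the choice of a finite set of generators.
\end{rmk}

\subsection{Three theories}

\begin{dfn}
Let $\omega = e^{i\pi/4}$, and consider the gates
\[
	\gate{X}=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
	\gate{H}=\frac{1}{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\quad
	\gate{K}=\omega^{-1}\gate{H},\quad
	\gate{T}=\begin{pmatrix}1&0\\0&\omega\end{pmatrix},\quad
	\gate{S}=\gate{T}^2.
\]
A prefix $\gate{C}$ denotes a control wire, and scalars are gates of width 0. We will study
\begin{itemize}
	\item the \emph{Toffoli} theory, generated by $\gate{X},\gate{CX},\gate{CCX}$;
	\item the \emph{Clifford+CS} theory, generated by $i,\gate{K},\gate{S},\gate{CS}$;
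	\item the \emph{Clifford+T} theory, generated by $\omega,\gate{H},\gate{T},\gate{CX}$.
\end{itemize}
All three contain $\gate{CX}$ on two wires.
\end{dfn}

\begin{dfn}
Let $R\subseteq\mathbb{C}$ be a subring closed under conjugation and $S$ a finite set. We write $\U(S)$ for the group of unitary matrices over $R$ indexed by $S$, and $\SU(S)$ for the subgroup of matrices of determinant 1. We identify permutations with their matrices, so $\Alt(S)\subseteq\SU(S)$. For $F\subseteq S$, we embed $\U(F)$ into $\U(S)$ by extending with the identity.
\end{dfn}

\begin{thm}[Exact synthesis]\label{thm:synthesis}
\leavevmode
\begin{enumerate}
	\item In the Toffoli theory, $G_n=\Alt(\F^n)$ for $n\geq4$ \cite{SPMH}.
	\item In the Clifford+CS theory with $R=\Z[i,\frac12]$ \cite{AGR,BS3}, and in the Clifford+T theory with $R=\Z[\omega,\frac12]$ \cite{GS}, the group $G_n$ has finite index in $\U(\F^n)$ for all $n$, and it is equal to $\SU(\F^n)$ for $n\geq4$.
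\end{enumerate}
\end{thm}

\section{Product cells}\label{sec:interchange}

\subsection{The interchange pairing}

\begin{dfn}
The groups $\U([n])$ form a prop $\mathcal{U}$ under direct sum. For $\varphi\in\U(S)$ and $\psi\in\U(T)$, the matrix $\varphi\otimes1$ is a direct sum of copies of $\varphi$ indexed by $T$, and $1\otimes\psi$ is a direct sum of copies of $\psi$ indexed by $S$. Equation (\ref{eq:interchange}) says that the Kronecker product defines a morphism from the tensor product of $\mathcal{U}$ with itself to $\mathcal{U}$.

In \cite{Had}, this equation is the product of the cells $\varphi$ and $\psi$ in a smash product. The following elementary lemma is a group-theoretic analogue of this description.
\end{dfn}

\begin{lem}\label{lem:pairing}
Let $E$ be a central extension of $G$ by $A$, and let $P\to G$ and $Q\to G$ be homomorphisms with commuting images. For $p\in P$ and $q\in Q$, let $\pair{p}{q}\in A$ be the commutator of any lifts to $E$ of their images. Then $\pair{-}{-}$ is a homomorphism in each variable. It therefore factors through
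\[
	P^{\mathrm{ab}}\otimes Q^{\mathrm{ab}}\cong H_2(BP\wedge BQ).
\]
\end{lem}
\begin{proof}
The commutator lies in $A$, and is independent of the lifts because $A$ is central. Additivity follows from $[xx',y]=x[x',y]x^{-1}[x,y]$ and its mirror image. The isomorphism is the K\"unneth formula.
\end{proof}

\begin{comm}
Apply this to the two ways in which $2\times2$ matrices act on a $2\times2$ grid. The value $\pair{\gate{X}\otimes1}{1\otimes\gate{X}}$ is the obstruction to lifting the product cell of $\gate{X}$ with itself. Over the real numbers it is non-trivial, as we are about to see. Over $\Z[i,\frac12]$, the gate $\gate{X}$ is conjugate to $\gate{S}^2$, so the value is the fourth power of the one for $\gate{S}$. Since $\gate{S}^4=1$, it is trivial.
\end{comm}

\subsection{Real circuits}

\begin{thm}\label{thm:real}
Let $\gs$ be a gate set of real matrices, and let $n\geq w+3$ be such that $\Alt(\F^n)\subseteq G_n$. Then $D^{n-1}_n$ is non-trivial.
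\end{thm}
\begin{proof}
A real gate together with an idle wire has determinant 1. For $j\in[n]$, consider the homomorphism $\SO(2^{n-1})\to\SO(2^n)$ that inserts $j$ as an idle wire. It sends $g$ to a direct sum of two copies of $g$, so it is trivial on fundamental groups, the target group being $\Z/2$. Hence it lifts to a unique continuous homomorphism
\[
	\rho_j\colon\SO(2^{n-1})\to\Spin(2^n).
\]
If $j\neq j'$, then $\rho_j$ and $\rho_{j'}$ agree on the copy of $\SO(2^{n-2})$ that leaves both wires idle, because this group is connected.

A placed gate leaves at least three wires idle. If $j,j'$ are two of them, the gate belongs to this copy of $\SO(2^{n-2})$. So we can lift each placed gate to $\Spin(2^n)$ through $\rho_j$, for any wire $j$ that it does not touch, and the result is independent of $j$. An identity of width less than $n$ avoids some wire $j$, so it holds for the lifts. We obtain a homomorphism $\hG^{n-1}_n\to\Spin(2^n)$ over $\SO(2^n)$.

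Now identify four points of $\F^n$ with a $2\times2$ grid. The permutations $\gate{X}\otimes1$ and $1\otimes\gate{X}$ of the grid are even, so they are the operators of some circuits $u$ and $v$, and $uv=vu$ is an identity. In a common orthonormal eigenbasis $f_1,\ldots,f_4$ for the grid, one permutation negates $f_3,f_4$ and the other negates $f_2,f_4$. Their lifts to the spin group are $\pm f_3f_4$ and $\pm f_2f_4$, which anticommute in the Clifford algebra. So $[u,v]$ is a non-trivial element of $D^{n-1}_n$.
\end{proof}

\begin{rmk}
The proof also excludes a finite presentation as a planar monoidal theory, the setting of \cite{Laf}, since that would again use only identities of bounded width.
\end{rmk}

\section{Identities of bounded width}\label{sec:width}

\subsection{Controls}

A gate with target group $P$, controlled by a set $I$ of wires, is a function $\F^I\to P$. We write $P(I)$ for the group of these functions, and identify $P(J)$, for $J\subseteq I$, with the subgroup of functions that depend only on the wires in $J$. The next lemma says that three factors of the product $\F^I$ are enough to determine $P(I)$ up to a central extension.

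\begin{lem}\label{lem:controls}
Let $P$ be a perfect group, $I$ a non-empty finite set, and $\pi\colon Q\to P(I)$ a homomorphism. Suppose that the inclusions of the $P(J)$ with $|J|\leq3$ have lifts $\lambda_J\colon P(J)\to Q$, compatible with inclusions $J\subseteq J'$, whose images generate $Q$. Then $\pi$ is surjective and its kernel is central.
\end{lem}
\begin{proof}
The commutator of two functions supported on subsets of $\F^J$ is supported on their intersection. Since $P$ is perfect, it follows by induction that $P(J)$ is generated by the $P(\{j\})$ with $j\in J$, whenever $J$ is non-empty. So $\pi$ is surjective, $Q$ is generated by the images of the $\lambda_{\{j\}}$, and $Q$ is perfect.

For $j\in I$ and $a\in\F$, let $N_{j,a}$ be generated by the elements $\lambda_J(f)$, where $j\in J$, $|J|\leq2$, and $f$ is supported on the half-cube $x_j=a$. A generator of $N_{j,0}$ and a generator of $N_{j,1}$ are lifts, through a single $\lambda_J$ with $|J|\leq3$, of functions with disjoint supports. Hence these two subgroups commute. Any function of one wire $l$, seen as a function of $j$ and $l$, is a product of functions supported on the two half-cubes. Hence $Q=N_{j,0}N_{j,1}$, and both subgroups are normal.

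For $x\in\F^I$, let
\[
	M_x=\bigcap_{j\in I}N_{j,x_j},\qquad R_x=\prod_{j\in I}N_{j,1+x_j}.
\]
These two subgroups commute. If $Q$ is the product of a family of normal subgroups $M$, then
\[
	Q=[Q,Q]=\prod_{M,a}[M,N_{j,a}]\subseteq\prod_{M,a}(M\cap N_{j,a}).
\]
Applying this to one wire $j$ at a time, we find that $Q$ is the product of the $M_x$.

Let $\pi_x\colon Q\to P$ be $\pi$ followed by evaluation at $x$. It is trivial on $R_x$, and $\pi_x\lambda_\emptyset$ is the identity. Modulo $R_x$, a generator $\lambda_{\{j\}}(f)$ is equal to $\lambda_\emptyset(f(x_j))$, so $Q=\lambda_\emptyset(P)R_x$. Therefore $\ker\pi_x=R_x$. It follows that $\ker\pi$ commutes with every $M_x$, hence with $Q$.
\end{proof}

\subsection{Local families}

\begin{dfn}[Local family]
A \emph{family} $\Gamma$ assigns to each finite set $S$ a group $\Gamma(S)$ of unitary matrices indexed by $S$, in such a way that each injection $F\to S$ carries $\Gamma(F)$ into $\Gamma(S)$. For $c\geq3$, the family is \emph{$c$-local} if
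\begin{enumerate}
	\item whenever $|S|\geq c$, the group $\Gamma(S)$ is perfect and contains $\Alt(S)$;
	\item for every $S$, the group $\Gamma(S)$ is the colimit of its subgroups $\Gamma(F)$, over the poset of subsets $F\subseteq S$ with $|F|\leq c$.
\end{enumerate}
A gate set \emph{realises} $\Gamma$ if $\gate{CX}\in G_2$ and $G_n=\Gamma(\F^n)$ for all $n\geq4$.
\end{dfn}

\begin{exm}\label{exm:alt}
The family $\Alt$ is 5-local. Indeed, $\Alt([n])$ is presented by the generators $x_j=(1\;2\;j)$, for $j\geq3$, and the relations $x_j^3=(x_jx_l)^2=1$, for $j\neq l$ \cite{CM}. These involve at most four points, so they define a section of the canonical map from the colimit. The section is surjective, because the colimit is generated by 3-cycles, and a 3-cycle is a word in the $x_j$ on at most five points.
\end{exm}

\begin{lem}\label{lem:stability}
Let $\Gamma$ be $c$-local and let $F_0\subseteq S$ with $|F_0|>c$. A central extension of $\Gamma(S)$ that splits over $\Gamma(F_0)$ is split. Consequently, $H_2(\Gamma(F_0))\to H_2(\Gamma(S))$ is surjective.
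\end{lem}
\begin{proof}
The subsets of size $c+1$ form one orbit under $\Alt(S)$. So the extension splits over $\Gamma(F)$ for each such subset $F$, and uniquely. If $|F\cap F'|=c$, the two splittings agree on the perfect group $\Gamma(F\cap F')$.

Let $|F''|\leq c$. Any two subsets of size $c+1$ that contain $F''$ are joined by a chain of such subsets, in which consecutive terms share $c$ points. So all of them induce the same splitting over $\Gamma(F'')$. These splittings are compatible, and they extend to the colimit $\Gamma(S)$.

For the last claim, use the extension classified by the projection of $H_2(\Gamma(S))$ onto the cokernel.
\end{proof}

\subsection{The central extension}

In this section, $\gs$ realises a $c$-local family $\Gamma$. We let $t=\max\{c,w,4\}$, and fix an integer $k\geq t+w+4$.

\begin{thm}\label{thm:central}
For all $n>k$, the group $\hG^k_n$ is perfect and $D^k_n$ is central in it. In particular, $D^k_n$ is a quotient of $H_2(G_n)$.
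\end{thm}
\begin{proof}
Write $\hG$ and $D$ for the two groups, and let $Z$ be the intersection of $D$ with the centre of $\hG$. Each placed gate belongs to $\lambda_T(G_T)$ for some $T$ of size $t$, and $G_T$ is perfect, so $\hG$ is perfect. We will show that $\hG/Z\to G_n$ has a surjective section. This gives $D=Z$, and the last claim then follows from the five-term exact sequence in homology.

\emph{Block matrices.} For a linear subspace $W\subseteq\F^n$, let $B_W\subseteq G_n$ be the product of the groups $\Gamma(C)$, where $C$ ranges over the cosets of $W$.

Let $T\subseteq[n]$ with $t\leq|T|\leq k-3$. Put $P=G_T$ and $I=[n]\setminus T$. For the coordinate subspace $W=\F^T$ we have $B_W=P(I)$. If $J\subseteq I$ and $|J|\leq3$, then $P(J)\subseteq\Gamma(\F^{T\cup J})=G_{T\cup J}$, which lifts to $\hG$ through $\lambda_{T\cup J}$. Let $Q_T\subseteq\hG$ be generated by these lifts. By Lemma \ref{lem:controls}, $Q_T$ is a central extension of $B_W$. As in the proof of that lemma, $Q_T$ is already generated by the lifts with $|J|=1$, from which we see that $T\subseteq T'$ implies $Q_T\subseteq Q_{T'}$.

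Suppose $|T|\in\{t,t+1\}$, and let $\gamma$ be any placed gate. Let $T'$ be the union of $T$ and the wires touched by $\gamma$, so that $|T'|\leq k-3$. Then $\gamma\in Q_{T'}$, while $D\cap Q_T\subseteq D\cap Q_{T'}$ is central in $Q_{T'}$. Since $\gamma$ was arbitrary, $D\cap Q_T\subseteq Z$. Thus the image $\overline{Q}_T$ of $Q_T$ in $\hG/Z$ maps isomorphically onto $B_W$.

\emph{Change of basis.} The group $\GL_n(\F)$ acts on $\F^n$, and its elementary matrices act as the placements of $\gate{CX}$. It is presented by these generators and the Steinberg relations \cite[\S9]{Mil}, each of which involves at most four indices. So the inclusion $\GL_n(\F)\subseteq G_n$ lifts to a homomorphism $a\mapsto\hat a$ into $\hG$.

Let $d\in\{t,t+1\}$ and $T=[d]$. The stabiliser of $\F^T$ in $\GL_n(\F)$ is generated by the elementary matrices that it contains. Let $a$ be one of them, on wires $j,j'$, and let $f\in P(\{l\})$. Then $afa^{-1}\in P(J)$ for $J=\{j,j',l\}\setminus T$, and this conjugation takes place in $G_{T\cup J}$, which lifts to $\hG$. So $\hat a$ normalises $Q_T$. For each subspace $W$ of dimension $d$, we may therefore define
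\[
	\overline{Q}_W=\hat a\,\overline{Q}_{[d]}\,\hat a^{-1},\qquad\text{where }a(\F^{[d]})=W,
\]
independently of the choice of $a$. This subgroup maps isomorphically onto $B_W$; let $s_W\colon B_W\to\overline{Q}_W$ be the inverse.

If $W\subset W'$ have dimensions $t$ and $t+1$, a single $a$ serves for both. So $\overline{Q}_W\subseteq\overline{Q}_{W'}$, and $s_W$ is the restriction of $s_{W'}$.

Every placed gate belongs to some $\overline{Q}_W$ with $\dim W=t$. Indeed, it is conjugate to a gate placed inside $[t]$ by a sequence of swaps. Each conjugation is an identity of width at most $w+2$, and each swap is of the form $\hat a$, by an identity of width 2.

\emph{The section.} Let $F\subseteq\F^n$ with $|F|\leq c$, and let $W_F$ be spanned by the differences of its elements. Then $\dim W_F<t$. If $W\supseteq W_F$ has dimension $t$, then $F$ lies in one coset of $W$, so $s_W$ restricts to $\Gamma(F)$. Any two choices of $W$ are joined by a chain of choices in which consecutive terms lie in a common subspace of dimension $t+1$. So the restriction does not depend on $W$.

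These restrictions are compatible with inclusions $F\subseteq F'$. By locality, they extend to a section $s\colon G_n\to\hG/Z$. Again by locality, $B_W$ is generated by the $\Gamma(F)$ with $|F|\leq c$ and $F$ inside a coset, so $s$ agrees with $s_W$ whenever $\dim W=t$. Hence the image of $s$ contains every placed gate, and $s$ is surjective.
\end{proof}

\begin{lem}\label{lem:doubling}
For $t\leq m<m'$, all injections $\F^m\to\F^{m'}$ induce the same map $\iota\colon H_2(G_m)\to H_2(G_{m'})$, and $\iota$ is surjective. The insertion of $m'-m$ idle wires induces $2^{m'-m}\iota$.
\end{lem}
\begin{proof}
Two injections differ by an even permutation, so they induce conjugate homomorphisms. Surjectivity follows from Lemma \ref{lem:stability}. The insertion of one idle wire is the diagonal $G_m\to G_m\times G_m$ followed by the direct sum. Since $G_m$ is perfect, $H_2(G_m\times G_m)=H_2(G_m)\oplus H_2(G_m)$, so the induced map is $2\iota$.
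\end{proof}

\begin{cor}\label{cor:criterion}
Suppose that all the groups $G_m$ are finitely presented, and that $A=H_2(G_k)$ is finite.
\begin{enumerate}
	\item Let $2^e$ annihilate the Sylow 2-subgroup of $A$. There is a finite set of equations on at most $k$ wires from which every identity is derivable after adding $e$ idle wires.
	\item The circuit theory is finitely presented if and only if $H_2(G_m)$ has odd order for some $m\geq k$.
\end{enumerate}
\end{cor}
\begin{proof}
By Lemma \ref{lem:presentation}, for the first claim we need to show that $D^k_n\to D^k_{n+e}$ is trivial. We may assume $n>k$. The surjections $H_2(G_n)\to D^k_n$ of Theorem \ref{thm:central} are natural with respect to the insertion of idle wires. By Lemma \ref{lem:doubling}, the image of $H_2(G_n)$ in $H_2(G_{n+e})$ is $\iota(2^eA)$. The image of $H_2(G_k)$ is $\iota(2^{n+e-k}A)$. The two are equal, because both multiples of $A$ are its odd part. But $G_k\to G_{n+e}$ lifts to $\hG^k_{n+e}$, so the image of $H_2(G_k)$ vanishes in $D^k_{n+e}$.

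If $H_2(G_m)$ has odd order, apply the first claim with $k=m$ and $e=0$.

Otherwise, for each $n>k$ there is a surjection $H_2(G_n)\to\Z/2$, which classifies a non-split extension $E$ of $G_n$. By Lemma \ref{lem:doubling}, $E$ splits over $G_{[n]\setminus\{j\}}$ for each wire $j$. Two of these splittings agree on the perfect group $G_{[n]\setminus\{j,j'\}}$. As in the proof of Theorem \ref{thm:real}, they lift the placed gates consistently, and define a homomorphism $\hG^{n-1}_n\to E$ over $G_n$. Since $E$ does not split, $D^{n-1}_n$ is non-trivial. By Lemma \ref{lem:presentation}, there is no finite presentation.
\end{proof}

\section{Unitary groups}\label{sec:unitary}

\subsection{Locality}\label{sec:locality}

\begin{dfn}
In this section, $(\zeta,h)$ is either $(i,\gate{K})$ or $(\omega,\gate{H})$, and $R=\Z[\zeta,\frac12]$. We write $\mu$ for the group of powers of $\zeta$. For $s\in S$, we let $d_s\in\U(S)$ be the diagonal matrix with $\zeta$ in position $s$ and 1 elsewhere. A matrix is \emph{two-level} if it belongs to $\U(F)$ for some $F$ with $|F|\leq2$.
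\end{dfn}

The following is the column reduction of \cite{GS,AGR}; we recall its short proof.

\begin{lem}\label{lem:reduction}
The group $\U(S)$ is generated by the $d_s$, the transpositions, and the copies of $h$ on pairs of indices. It acts transitively on orthonormal tuples of any given length in $R^S$, and its determinants lie in $\mu$.
\end{lem}
\begin{proof}
The element $\delta=1-\zeta$ generates the only prime of $\Z[\zeta]$ above 2, and the residue field is $\F$. Call an element \emph{odd} if $\delta$ does not divide it. Let $v$ be a unit vector, and let $m\geq0$ be least such that $\delta^mv$ is integral.

If $m=0$, expand the coordinates of $v$ in the power basis of $\Z[\zeta]$. The rational part of $\|v\|^2$ is the sum of the squares of the coefficients, so $v$ is a basis vector multiplied by an element of $\mu$.

If $m>0$, reducing the norm modulo $\delta$ shows that $\delta^mv$ has a positive even number of odd coordinates. The four units of $\Z[\zeta]/\delta^3$ are powers of $\zeta$, so we can use the $d_s$ to make two of these coordinates congruent to 1 modulo $\delta^3$. Applying $h$ to this pair makes both divisible by $\delta$. Repeating, we lower $m$.

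Thus the listed generators carry $v$ to any basis vector. The first two claims follow by induction on $|S|$, and the third from the first.
\end{proof}

\begin{lem}\label{lem:perfect}
The group $\U(S)$ is generated by the conjugates of any one $d_s$. The group $\SU(S)$ is generated by its subgroups $\SU(F)$ with $|F|\leq3$, and it is perfect if $|S|\geq4$.
\end{lem}
\begin{proof}
We have $\gate{X}=h\gate{S}^2h^{-1}$, and $\gate{S}\,(h\gate{S}h^{-1})\,\gate{S}=\omega\gate{H}$ differs from $h$ by a scalar in $\mu$. This proves the first claim. It follows that the determinant identifies the abelianisation of $\U(S)$ with $\mu$, so $\SU(S)$ is the commutator subgroup.

The powers of $d_s$ are coset representatives for $\SU(S)$. So $\SU(S)$ is generated by elements $d_s^agd_s^{b}$ with $g$ two-level, each of which is supported on three points.

Finally, let $F\subseteq S$ and $s\notin F$. A commutator of two elements of $\U(F)$ does not change if we multiply them by powers of $d_s$ to make their determinants 1. So $\SU(F)$ lies in the commutator subgroup of $\SU(S)$.
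\end{proof}

\begin{lem}\label{lem:perpendicular}
If $|S|\geq9$, any four vectors in $R^S$ are orthogonal to a common unit vector.
\end{lem}
\begin{proof}
Let $R_0=R\cap\mathbb{R}$, which is $\Z[\frac12]$ or $\Z[\sqrt2,\frac12]$. Then $R=R_0\oplus iR_0$, and the norm on $R^S$ is a sum of $2|S|\geq18$ squares over $R_0$. The vectors orthogonal to the given four form a direct summand $L$ of corank at most 8, so of rank at least 10.

We use the following consequence of strong approximation \cite[66:3 and 104:3]{OMe}. A non-degenerate quadratic lattice of rank at least 4 over $R_0$, which is isotropic at the dyadic place, represents 1 provided that it does so over the completion of $R_0$ at each odd prime, and over the local fields at the real and dyadic places.

At the real places, $L$ is positive definite. At the dyadic place, it is isotropic because its rank is at least 5, so it represents every number. Modulo an odd prime, $L$ is a subspace of codimension at most 8 in a non-degenerate quadratic space. Its radical has dimension at most 8, so it has a non-degenerate subspace of dimension at least 2. Such a space represents 1 over a finite field, and the solution lifts by Hensel's lemma.
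\end{proof}

\begin{prop}\label{prop:local}
The family $\SU$ is 9-local.
\end{prop}
\begin{proof}
Let $L(S)$ be the colimit of the groups $\U(F)$ with $F\subseteq S$ and $|F|\leq8$. We first show that $L(S)=\U(S)$, by induction on $|S|$. We may assume $S=[N]$ with $N\geq9$.

Consider the 2-dimensional simplicial complex whose simplices are the orthonormal sets of at most three vectors in $R^S$. By Lemma \ref{lem:perpendicular}, any four vertices have a common neighbour. So the complex is connected, and every edge path of length 3 is homotopic to one of length 2 with the same ends. Since every cycle of length 3 bounds a triangle, the complex is simply connected.

By Lemma \ref{lem:reduction}, one triangle of the barycentric subdivision is a strict fundamental domain for $\U(S)$. A group that acts in this way on a simply connected complex is the amalgam of the stabilisers of the vertices of the domain along their intersections \cite[II.12.21]{BH}. Here the stabilisers are
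\[
	\U(S\setminus[1]),\qquad \Sym([2])\times\U(S\setminus[2]),\qquad \Sym([3])\times\U(S\setminus[3]).
\]
The first lifts to $L(S)$ by the inductive hypothesis, and $\Sym([3])$ lifts as a subgroup of $\U([3])$. The two factors of each product commute in $L(S)$, as one checks on two-level generators, using at most five points. So we get a section $\U(S)\to L(S)$. Its image contains the two-level elements that avoid the index 1, and their conjugates by $\Sym([3])$, which are all the two-level elements. These generate $L(S)$, so the section is an isomorphism.

Now let $L'$ be the colimit of the groups $\SU(F)$ with $|F|\leq9$, and fix $s\in S$. Conjugation by $d_s$ defines an action of $\mu$ on $L'$. For $|F|\leq8$, the homomorphisms
\[
	\U(F)\subseteq\U(F\cup\{s\})=\SU(F\cup\{s\})\rtimes\mu\longrightarrow L'\rtimes\mu
\]
are compatible. They extend to $\U(S)$, and the extension restricts to a section $\SU(S)\to L'$. Its image contains each $\SU(F)$ with $|F|\leq3$, and these generate $L'$ by Lemma \ref{lem:perfect}. So $L'=\SU(S)$. The same lemma gives the remaining condition for locality.
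\end{proof}

\begin{prop}\label{prop:finite}
Each $\U(S)$ is finitely presented, and $H_2(\SU(S))$ is finite for $|S|\geq8$.
\end{prop}
\begin{proof}
The group $\SU(S)$ has finite index in $\U(S)$. It consists of the $R_0$-points of a simply connected group that is compact at all real places. So it is a cocompact lattice in the corresponding 2-adic group, and it is finitely presented \cite{BoS}. In particular, its $H_2$ is finitely generated.

By Casselman's form of Garland's vanishing theorem \cite{Cas}, a cocompact lattice in a simple $p$-adic group of rank $\ell$ has trivial rational homology in degrees strictly between 0 and $\ell$. An anisotropic hermitian space over a $p$-adic field has dimension at most 2, so here $\ell\geq(|S|-2)/2\geq3$.
\end{proof}

\subsection{The Gaussian multiplier}

We now take $R=\Z[i,\frac12]$, and write $\gate{X}_{jl}$ and $\gate{K}_{jl}$ for the copies of $\gate{X}$ and $\gate{K}$ on the indices $j,l$. The finite list of relations in \cite{BS1} falls into four classes, which gives the following statement.

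\begin{thm}[Bian--Selinger]\label{thm:bs}
The group $\U(S)$ is presented by the generators $d_j,\gate{X}_{jl},\gate{K}_{jl}$ and the following relations:
\begin{enumerate}[label=(\alph*)]
	\item the relations that hold among the generators supported on one pair of indices;
	\item generators with disjoint supports commute;
	\item conjugating a generator by $\gate{X}_{jl}$ exchanges $j$ and $l$ in its indices;
	\item for distinct $j,l,p,q$, the products $\gate{K}_{jl}\gate{K}_{pq}$ and $\gate{K}_{jp}\gate{K}_{lq}$ commute.
\end{enumerate}
\end{thm}

\begin{comm}
If we arrange the four indices in a $2\times2$ grid, relation (d) says that $1\otimes\gate{K}$ commutes with $\gate{K}\otimes1$. So the only relation on four indices that is not a mere consequence of the prop structure is a product cell.
\end{comm}

\begin{dfn}\label{dfn:rank2}
The group $\U([2])$ contains the conjugate elements $\sigma=\gate{S}$ and $\tau=\gate{K}\gate{S}\gate{K}^{-1}$, which satisfy
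\[
	\sigma\tau\sigma=\tau\sigma\tau=i\gate{K},\qquad(i\gate{K})^2=i,\qquad\tau^2=\gate{X}.
\]
By Lemma \ref{lem:reduction}, they generate $\U([2])$. The monomial matrices form a subgroup of order 32 and of index at least 3, since $\U([2])$ permutes the eigenbases of the three Pauli matrices transitively. The group $\langle\sigma,\tau\mid\sigma^4=1,\ \sigma\tau\sigma=\tau\sigma\tau\rangle$ has order 96 \cite{Cox}, so this is a presentation of $\U([2])$.
\end{dfn}

\begin{prop}\label{prop:split}
For $|S|\geq2$, every central extension $E$ of $\U(S)$ by $\Q/\Z$ is split.
\end{prop}
\begin{proof}
We write the kernel multiplicatively, and use the pairing of Lemma \ref{lem:pairing}.

\emph{Disjoint supports.} Let $b=\pair{d_j}{d_l}$ for some $j\neq l$; by conjugation, it does not depend on the pair. The element $z=d_jd_l$ is central in $\U(\{j,l\})$, so $\chi=\pair{z}{-}$ is a character of this group, and $\chi(d_l)=b$. We compute $\chi(\gate{X}_{jl})$ in two ways.

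Since $\gate{X}_{jl}$ is conjugate to $d_l^2$, the value is $b^2$. On the other hand, choose lifts $x$ of $\gate{X}_{jl}$ and $y$ of $d_j$, and let $y'=xyx^{-1}$, a lift of $d_l$. Since $x^2$ is central, $xy'x^{-1}=y$. Therefore the value is
\[
	[yy',x]=yy'(y'y)^{-1}=b.
\]
So $b=1$. By Lemmas \ref{lem:pairing} and \ref{lem:perfect}, the lifts of $\U(F)$ and $\U(F')$ commute whenever $F$ and $F'$ are disjoint. The lifts of diagonal matrices also commute with each other.

\emph{Canonical lifts.} Fix $s\in S$. Since $\Q/\Z$ is divisible, $d_s$ has a lift $\tilde d$ with $\tilde d^4=1$. The centraliser of $d_s$ is $\U(\{s\})\times\U(S\setminus\{s\})$, whose lifts commute with $\tilde d$. So each conjugate $r=gd_sg^{-1}$ has a well-defined lift $\tilde r=\tilde g\tilde d\tilde g^{-1}$, where $\tilde g$ is any lift of $g$. The assignment $r\mapsto\tilde r$ is compatible with conjugation by all elements of $E$.

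Let $F$ be a pair of indices, and let $\sigma,\tau\in\U(F)$ be as in \S\ref{dfn:rank2}. The braid relation states that $\sigma\tau$ conjugates $\sigma$ into $\tau$, so it holds for $\tilde\sigma$ and $\tilde\tau$. We obtain a splitting $\theta_F\colon\U(F)\to E$. It sends $r$ to $\tilde r$ for every conjugate $r$ of $\sigma$ in $\U(F)$, and this property characterises it.

\emph{Relations.} Lift $d_j$ to $\tilde d_j$, and lift $\gate{X}_{jl}$ and $\gate{K}_{jl}$ through $\theta_{\{j,l\}}$. The relations (a) of Theorem \ref{thm:bs} hold because each $\theta_F$ is a homomorphism. The relations (b) hold by the first step, and the relations (c) by compatibility with conjugation.

Relation (d) holds for the lifts if and only if $\pair{\gate{K}\otimes1}{1\otimes\gate{K}}=1$. By Lemma \ref{lem:pairing}, the map
\[
	(\varphi,\psi)\mapsto\pair{\varphi\otimes1}{1\otimes\psi}
\]
factors through the abelianisation of $\U([2])$ in each variable, and this is generated by $\gate{S}$. But $\gate{S}\otimes1$ and $1\otimes\gate{S}$ are diagonal, so their lifts commute. Hence the pairing is trivial, and the lifts define a splitting of $E$.
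\end{proof}

\begin{cor}\label{cor:multiplier}
Over $\Z[i,\frac12]$, we have $H_2(\SU(S))=0$ for $|S|\geq11$.
\end{cor}
\begin{proof}
Take a central extension of $\SU(S)$ by $\Q/\Z$, and fix $s\in S$. Pull it back along the homomorphism $\U(S\setminus\{s\})\to\SU(S)$ that places the inverse of the determinant in position $s$. The result splits by Proposition \ref{prop:split}, so the original extension splits over $\SU(S\setminus\{s\})$. By Lemma \ref{lem:stability} and Proposition \ref{prop:local}, it is split. So every homomorphism $H_2(\SU(S))\to\Q/\Z$ is zero.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
	\item No circuit theory of real gates that contains the Toffoli theory is finitely presented. For the Toffoli theory itself and $n>12$, the group $\hG^{12}_n$ is the non-split double cover of $\Alt(\F^n)$, and every identity follows from those of width at most 12 after adding one idle wire.
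	\item The Clifford+CS theory is presented by finitely many equations on at most 15 wires.
	\item For the Clifford+T theory, there are a finite set of equations on at most 15 wires and an integer $e$, such that two circuits have the same operator if and only if they are provably equal after adding $e$ idle wires. The theory is finitely presented if and only if $H_2(\SU_N(\Z[\omega,\frac12]))$ has odd order for all large $N$.
\end{enumerate}
\end{thm}
\begin{proof}
For a real theory that contains the Toffoli theory, Theorems \ref{thm:synthesis} and \ref{thm:real} show that $D^{n-1}_n$ is non-trivial for all large $n$. Since $D^k_n$ surjects onto $D^{n-1}_n$ for $w\leq k<n$, Lemma \ref{lem:presentation} excludes a finite presentation.

The Toffoli gates realise the family $\Alt$, with $c=5$ by Example \ref{exm:alt} and $w=3$, so we may take $k=12$. By Schur's theorem, $H_2(\Alt([N]))=\Z/2$ for $N\geq8$ \cite{Sch}. For $n>12$, the group $D^{12}_n$ is a non-trivial quotient of $\Z/2$, and $\hG^{12}_n$ is perfect, by Theorem \ref{thm:central}. Corollary \ref{cor:criterion} applies with $e=1$.

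The other two gate sets realise the family $\SU$ over their respective rings. Here $c=9$ by Proposition \ref{prop:local} and $w=2$, so we may take $k=15$. By Theorem \ref{thm:synthesis} and Proposition \ref{prop:finite}, all the groups $G_m$ are finitely presented and $H_2(G_{15})$ is finite. So Corollary \ref{cor:criterion} applies.

For Clifford+CS, Corollary \ref{cor:multiplier} gives $H_2(G_{15})=0$, so we may take $e=0$. For Clifford+T, it remains to observe that, by Lemma \ref{lem:stability}, the order of $H_2(\SU_N)$ is odd for all large $N$ as soon as it is odd for one $N\geq10$.
\end{proof}

\begin{comm}
The first part describes exactly what is missing from a finite presentation of Toffoli circuits. In each width $n>12$, it suffices to add the identity $uv=vu$ from the proof of Theorem \ref{thm:real}, and this identity does not follow from any identities on fewer wires. It is the product cell of $\gate{X}$ with itself, controlled by the remaining $n-2$ wires.
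\end{comm}

\begin{rmk}
The Clifford+CS gates are often taken to include $\gate{H}$ and $\omega$ in place of $\gate{K}$ and $i$. This theory is also finitely presented. It suffices to add the generators $\omega$ and $\gate{H}$, with the equations $\omega^2=i$ and $\gate{H}=\omega\gate{K}$. Every circuit then rewrites to $u$ or to $\omega u$, for a circuit $u$ on the old generators, and the two cases have different operators because $\omega\notin\Q(i)$.
\end{rmk}

\end{document}
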